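# Selberg Integrals for Generalized Root Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Products of non-local screening operators are computed by multivalued integrals attached to a non-integral lattice. Flandoli and Lentner classified the lattices that realize the root systems of diagonal Nichols algebras, and asked whether these root systems have Selberg integral formulas. We answer this question affirmatively. We first prove that Weyl reflections act on the Selberg integrals of every degree, up to explicit Gamma factors. For a truncation root of order $\ell$ this rests on a duality which for $\ell=2$ is the complex Dixon–Anderson transformation. We then attach to every reduced word in the Weyl groupoid and every compatible non-resonant weight an explicit chain, whose Selberg integral is a product of Gamma functions indexed by roots. Examples include Kac–Moody algebras, Lie superalgebras, and sporadic Nichols algebras with no underlying Lie algebra.

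## 1 Introduction

Let $\Lambda$ be a lattice with basis $\alpha_1,\dots,\alpha_r$ and a not necessarily integral Gram matrix $(m_{ij})$. Products of the associated screening operators are governed [Len21] by the integrals

$$\int_{1>z_1>\dots>z_N>0}\ \prod_p z_p^{x_{u_p}}(1-z_p)^{y_{u_p}}\prod_{p<q}(z_p-z_q)^{m_{u_pu_q}}\,dz ,\tag{1.1}$$

one for each word $u$ in the letters $1,\dots,r$. For $r=1$ this is Selberg's integral [Sel44]. For a rescaled root lattice of type $A_r$, certain combinations with sine coefficients are products of Gamma functions [TV03, War09], as predicted by Mukhin and Varchenko [MV00].

Flandoli and Lentner [FL22] call $(m_{ij})$ a *realization* of the braiding $q_{ij}=e^{\pi\mathrm i m_{ij}}$ if the reflections of the Nichols algebra lift to the lattice in a suitable way. They found realizations for Lie algebras, Lie superalgebras, a color Lie algebra and many sporadic root systems from Heckenberger's list [Heck09]. Their Problem 4.2 asks whether there is a Selberg integral formula for each of these.

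The goal of this article is to solve this problem. Our results are as follows.

- **Reflection formula** (Theorem 3.2). In every degree, the complex version of (1.1) equals the integral for the reflected lattice basis, times an explicit ratio of Gamma functions. The number of integration variables changes. The formula holds with arbitrary polynomial insertions.
- **Product formula** (Theorem 6.2). Take a reduced word with roots $\beta_1,\dots,\beta_l$ and a compatible non-resonant weight, and let $\mu$ be the resulting extremal weight. Then an explicit sine combination of the real integrals (1.1) equals
$$A\cdot\prod_t\prod_{j=1}^{e_t}\frac{\Gamma\big(\xi(\beta_t)+jc_t\big)}{\Gamma\big(\xi(\beta_t)+(\mu,\beta_t)+1-jc_t\big)},\qquad c_t=\tfrac12(\beta_t,\beta_t).$$
Here $\xi(\alpha_i)=x_i+1-m_{ii}/2$, and the integers $e_t$ and the constant $A^2$ are explicit. The same holds along the edges of the weight polytope, which includes Selberg's integral itself.

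As a main example, take the sporadic Nichols algebra of rank 2 with five positive roots at a twelfth root of unity. It is realized by $m_{11}=m_{22}=\frac23$ and $m_{12}=-\frac7{12}$. For $5\le p\le16$ we evaluate a $2p$-fold integral with three free parameters, as a product with one block for each of the five roots (Section 7.4).

We now discuss the method and earlier work. Usually such integrals are studied through the Knizhnik–Zamolodchikov equations and the dynamical Weyl group [EV02]. These tools need a Lie algebra, which the sporadic root systems lack. We use only the Virasoro algebra of a single screening operator. Integrating out the variables of one color gives a finite sum of Virasoro conformal blocks. These blocks do not change when all momenta are reflected.

Several special cases are known.

- For a fermionic root the resulting duality is the identity of Baseilhac and Fateev [BF98], a complex form of the integral in Anderson's proof [An91]. It was used for $A_r$ in [FaL07] and for fermionic reflections in [LS16].
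- For a root of order $\ell$, the case where the dual integral has no variables has a real form due to Forrester [Fo09].
- For simple Lie algebras, expressions of our type through reflection amplitudes appear in the physics literature [Fa01].

The reflection condition on the lattice is due to Semikhatov [Sem14]. Related dualities occur for gauge theory partition functions [GLF16], and Sawin and Whitehead [SW] obtained Weyl groupoid functional equations over function fields. To our knowledge the general duality for $\ell\geq3$, the reflection formula for arbitrary realizations and the resulting real formulas are new.

The results have three limitations. We exclude resonant parameters, where the integrals may have poles. We determine the constant $A$ only up to sign. Finally, weights in the interior of the polytope, such as most of those in [War09], satisfy the reflection formula but are not covered by the product formula.

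The article is organized in the following way. Section 2 collects facts on real and complex Selberg integrals. Section 3 formulates the reflection formula. It is proved for one color in Section 4 and in general in Section 5. Section 6 derives the product formulas, and Section 7 works out examples.

## 2 Preliminaries on Selberg integrals

### 2.1 Definition and regularization

Let $\Lambda=\bigoplus_i\mathbb Z\alpha_i$ carry a symmetric complex bilinear form $m_{ij}=(\alpha_i,\alpha_j)$. Write $\Lambda^+=\sum_i\mathbb N_0\alpha_i$, $c_\beta=\frac12(\beta,\beta)$ and $c_i=c_{\alpha_i}$. A *weight* is an additional formal vector $\lambda$ with prescribed products $y_i=(\lambda,\alpha_i)$. Fix a *degree* $\nu=\sum n_i\alpha_i\in\Lambda^+$, and put
$$N=|\nu|=\sum n_i,\qquad \mu=\lambda+\nu .$$

We use $N$ variables, of which $n_i$ have color $i$. An *insertion* is a polynomial that is symmetric in the variables of each color. For a word $u$ of degree $\nu$, an insertion $P$ and $\xi\in\operatorname{Hom}(\Lambda,\mathbb C)$ with $\xi_i=\xi(\alpha_i)$, define

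$$\mathrm{Sel}_u(P;\xi)=\int_{1>z_1>\dots>z_N>0}P(z)\prod_p z_p^{\xi_{u_p}+c_{u_p}-1}(1-z_p)^{y_{u_p}}\prod_{p<q}(z_p-z_q)^{m_{u_pu_q}}\,dz .$$

For the complex version we take a second form $\bar\xi$ with $\xi-\bar\xi\in\operatorname{Hom}(\Lambda,\mathbb Z)$. The bar on a parameter is not complex conjugation, and all parameters other than $\xi$ equal their barred versions. For $a-\bar a\in\mathbb Z$ put
$$z^{[a]}=z^a\bar z^{\bar a},\qquad \gamma(a)=\frac{\Gamma(a)}{\Gamma(1-\bar a)} .$$
Then $\gamma(a)\gamma(1-a)=(-1)^{a-\bar a}$ and $\gamma(1)=0$. For insertions $P,Q$ and any word $u$ of degree $\nu$ define

$$Z(P,Q)=\frac1{\pi^N\prod_i n_i!}\int_{\mathbb C^N}P(z)\,Q(1/\bar z)\prod_p z_p^{[\xi_{u_p}+c_{u_p}-1]}|1-z_p|^{2y_{u_p}}\prod_{p<q}|z_p-z_q|^{2m_{u_pu_q}}\,d^2z .$$

All integrals are *regularized* by analytic continuation. One gives every linear factor its own exponent and blows up the strata where points collide. Locally the integrand is then a product of powers of coordinates times a smooth function. It therefore extends to a distribution that is meromorphic in the exponents; see [At70], and [Sus24] for real integrals of this type. Stokes' theorem holds for regularized integrals.

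Poles come only from clusters of colliding variables. For $\delta=\sum\delta_i\alpha_i\in\Lambda^+$ put
$$h(\delta)=\tfrac12(\delta,\delta)+\sum_i\delta_i(1-c_i).$$
A cluster of degree $\delta$ can cause a pole only if the following number lies in $-\mathbb N_0$:

- $h(\delta)-1$, if $|\delta|\ge2$ and the variables collide at a general point;
- $h(\delta)+(\lambda,\delta)$, if they collide at $1$;
- $\pm\xi(\delta)$ plus a constant, if they collide at $0$ or $\infty$.

We always take $\xi$ generic, so the last case does not occur.

**Definition 2.1.** The pair $(m,\lambda)$ is *regular*, or *non-resonant*, if $h(\delta)-1\notin-\mathbb N_0$ for all $\delta\in\Lambda^+$ with $|\delta|\ge2$, and $h(\delta)+(\lambda,\delta)\notin-\mathbb N_0$ for all $0\ne\delta\in\Lambda^+$.

The first condition holds in particular if $\operatorname{Re}h(\delta)>1$ for $|\delta|\geq 2$. This is *subpolarity* in the sense of [Len21, FL22].

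**Lemma 2.2.** *Let $(m,\lambda)$ be regular.*

1. *For generic $\xi$, the functionals $P\mapsto\mathrm{Sel}_u(P;\xi)$, for the words $u$ of degree $\nu$, are linearly independent.*
2. *For large $R$, the function $\mathrm{Sel}_u(1;\xi)$ is holomorphic and of polynomial growth in the region $\operatorname{Re}\xi_i\ge R$.*

*Proof.* The functional is a distribution supported on a closed simplex, and is a nonzero function in its interior. After symmetrizing in each color, different words have supports with disjoint interiors. Polynomials are dense in $C^\infty$ on compact sets, so (1) follows.

For (2), fix $\xi^0$ and apply the distribution for $\xi^0$ to the test function $\prod_p z_p^{(\xi-\xi^0)_{u_p}}$. The distribution has finite order, say $k$. In the given region the $C^k$-norm of the test function grows polynomially. ∎

### 2.2 Holomorphic factorization

We use two known results. The first is the twisted period relation [CM95, HY99, AK11].

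**Theorem 2.3.** *Let $U\subset\mathbb C^N$ be the complement of the hyperplanes $z_p=z_q$, $z_p=0$ and $z_p=w_j$, for $M\geq1$ distinct points $w_j\ne0$. Let $\Phi$ be a product of generic powers of these linear forms. Let $\Phi^-$ be an antiholomorphic product whose exponents differ from those of $\Phi$ by integers.*

*Then the twisted homology of $U$ is concentrated in degree $N$, where it has dimension $M(M+1)\cdots(M+N-1)$. The intersection pairing between cycles for $\Phi$ and cycles for $\Phi^-$ is perfect. For dual bases $D_a$, $D^a$ of compact cycles, with the standard orientation conventions,*
$$\int_U\Phi\,dz\wedge\Phi^-d\bar z=\sum_a\int_{D_a}\Phi\,dz\int_{D^a}\Phi^-d\bar z .$$

The left side is the regularized integral. By Stokes' theorem it is the pairing of the two twisted cohomology classes, to which the cited results apply.

The second result is the explicit form of this relation for $M=1$. For words $u,v$ of degree $\nu$ define

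$$S(u,v)=\sum_{\sigma}\ \prod_{p=1}^N\frac{-1}{\pi}\,\sin\pi\Big(y_{u_p}+\sum_{q<p,\ \sigma(q)<\sigma(p)}m_{u_qu_p}\Big).\tag{2.1}$$

The sum runs over the permutations $\sigma$ with $v_{\sigma(p)}=u_p$ for all $p$. The matrix $S$ is symmetric and does not depend on $\xi$. Up to normalization it is a quantum Shapovalov form, but we will not need this.

**Theorem 2.4** (Kawai–Lewellen–Tye relation [KLT86, BDSV11]; see [Mi17, BD21]). *With $\eta=-\bar\xi-(\mu,-)$ we have*
$$Z(P,Q)=\sum_{u,v}S(u,v)\,\mathrm{Sel}_u(P;\xi)\,\mathrm{Sel}_v(Q;\eta).$$

In the cited form the second factor is an integral over a chamber in $(1,\infty)^N$. The substitution $z\mapsto1/z$ turns it into $\mathrm{Sel}_v(Q;\eta)$.

### 2.3 Rank 1

Let $r=1$ and $\nu=n\alpha$. Put $c=c_\alpha$, $s=(\lambda,\alpha)$, $\theta=\xi(\alpha)$ and $\theta_1=\theta+s+2nc$. Then

$$Z(1,1)=B_n(s)\prod_{j=1}^n\frac{\gamma(\theta+jc)}{\gamma(\theta_1+1-jc)},\qquad B_n(s)=\prod_{j=1}^n\frac{\gamma(1+s+(j-1)c)\,\gamma(jc)}{\gamma(c)} .\tag{2.2}$$

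For $\theta=\bar\theta$ this is the formula of Dotsenko–Fateev and Aomoto [DF85, Ao87]. By Theorem 2.4 and Selberg's formula, $Z(1,1)$ is the displayed function of $(\theta,\bar\theta)$ times a factor independent of both. So (2.2) holds in general.

## 3 Formulation of the reflection formula

We treat the weight as one more vertex. Put $\alpha_*=\lambda$ and $n_*=1$.

**Definition 3.1.** Let $k$ be a color with $c=c_k\notin\mathbb Z$. For $j\ne k$, including $j=*$, put $s_j=(\alpha_j,\alpha_k)$. We call $k$ *reflectable* with *capacities* $d_j\in\mathbb N_0$ if every $j\neq k$ satisfies

$$\text{A:}\ \ s_j=-d_jc\qquad\text{or}\qquad\text{B:}\ \ (d_j+1)c=1 .\tag{3.1}$$

We say that $j$ has *type* A if it satisfies A, and *type* B otherwise. If type B occurs, then $c=1/\ell$ for an integer $\ell\geq2$, and we also require $d_j\le\ell-1$ for all $j$. The *reflection* is the change of basis
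$$\alpha_k'=-\alpha_k,\qquad \alpha_j'=\alpha_j+d_j\alpha_k,\qquad\lambda'=\lambda+d_*\alpha_k .$$

For $j\ne*$, condition (3.1) is the realization condition of [FL22, Definition 5.1], with $-d_j$ the Cartan matrix entry. The bound $d_j\le\ell-1$ holds for the Cartan matrix of a Nichols algebra. So in a realization only the condition on $\lambda$ is a restriction.

We keep the form $\xi$ and the vector $\mu$ fixed under a reflection. Thus the new degree $\nu'=\mu-\lambda'$ has coordinates
$$n_j'=n_j\quad(j\ne k),\qquad n_k'=\sum_{j\ne k}d_jn_j-n_k ,$$
where the sum includes $j=*$. We write $Z'$ for the integral defined by the new basis, $\lambda'$ and $\nu'$.

For $\beta\in\Lambda$ and $e\in\mathbb Z$ define
$$G_{\beta,e}(\xi)=\prod_{j=1}^{e}\frac{\Gamma(\xi(\beta)+jc_\beta)}{\Gamma(\xi(\beta)+(\mu,\beta)+1-jc_\beta)} .$$
For $e<0$, the product $\prod_{j=1}^e$ means the inverse of $\prod_{j=e+1}^0$. Let $\mathbf G_{\beta,e}$ be the same product with $\gamma$ in place of $\Gamma$. Comparing factors gives
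$$\mathbf G_{\beta,e}=G_{\beta,e}(\xi)\,G_{\beta,e}(\eta),\qquad\eta=-\bar\xi-(\mu,-).\tag{3.2}$$

To a reflection we attach the integer
$$e=\begin{cases}(\mu,\alpha_k)/c=n_k-n_k',&\text{if all $j$ have type A},\\ \ell-1,&\text{otherwise},\end{cases}$$
and the constant
$$C_k=\gamma(c)^{\,n_k'-n_k}\prod_{j\text{ of type B}}\ \prod_{i=0}^{\ell-2}\gamma(1+s_j+ic)^{n_j}.\tag{3.3}$$

**Theorem 3.2** (reflection formula). *Let $k$ be reflectable, and let $(m,\lambda)$ and $(m',\lambda')$ be regular. If $n'_k<0$, then $Z(P,Q)=0$. Otherwise*
$$Z(P,Q)=C_k\,\mathbf G_{\alpha_k,e}\;Z'(P',Q').$$
*The insertion $P'$ depends only on $P$ and rationally on $\xi$. The insertion $Q'$ depends only on $Q$ and rationally on $\bar\xi$. The insertion $1$ is sent to $1$.*

The constant $C_k$ is finite and nonzero. Indeed, regularity for the cluster of the vertex $j$ with $i+1$ variables of color $k$ gives $1+s_j+ic\notin-\mathbb N_0$. Regularity after the reflection gives, in the same way, $1+s_j+ic\notin\mathbb N$.

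The following criterion verifies the first half of regularity in all chambers at once. It sharpens [Len21, Lemma 5.5] for realizations.

**Lemma 3.3.** *Let $(m_{ij})$ be real and positive definite with all $m_{ii}<2$. Suppose (3.1) holds for all colors $k\ne j$. Then $h(\delta)>1$ for all $\delta\in\Lambda^+$ with $|\delta|\ge2$.*

*Proof.* Since $(\delta,\delta)>0$, there is $k$ with $\delta_k>0$ and $(\delta,\alpha_k)>0$. We have
$$h(\delta)-h(\delta-\alpha_k)=1+(\delta,\alpha_k)-2c_k .$$
This is positive if $c_k\le\frac12$. If $\frac12<c_k<1$, then B is impossible, so $(\delta,\alpha_k)$ is a positive multiple of $c_k$. The difference is then at least $1-c_k>0$. Now use induction and $h(\alpha_i)=1$. ∎

## 4 Reflections in rank 1

### 4.1 Screened vertex operators

Fix $c\ne0$. Let $J_a$ be Heisenberg generators with $[J_a,J_b]=2ca\,\delta_{a+b,0}$. Let $F(\theta)$ be the Fock module on which $J_0=\theta+c-1$. The vertex operators $V_s(w)$ map $F(\theta)$ to $F(\theta+s)$ and satisfy
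$$V_{s_1}(w_1)\cdots V_{s_k}(w_k)=\prod_{i<j}(w_i-w_j)^{s_is_j/2c}\ {:}V_{s_1}(w_1)\cdots V_{s_k}(w_k){:}\,.$$

The matrix element of the normally ordered product between the top vectors is $\prod_i w_i^{(\theta+c-1)s_i/2c}$. Put $p_a=\sum_i(s_i/2c)\,w_i^a$. A general covector on the left inserts a polynomial in the $p_a$ with $a>0$. A general vector on the right inserts a polynomial in the $p_a$ with $a<0$. Every polynomial occurs in this way.

The field $L=\frac1{4c}{:}J^2{:}+\frac{c-1}{2c}\partial J$ generates a Virasoro algebra. The operator $V_s$ is primary of conformal weight
$$\Delta(s)=\frac{s(s+2-2c)}{4c},\qquad\text{so that}\quad\Delta(2c)=1 .$$
For generic $\theta$, the module $F(\theta)$ is the irreducible Verma module of weight $(\theta^2-(c-1)^2)/4c$ [IK11]. Hence there is a unique Virasoro isomorphism
$$R\colon F(\theta)\to F(-\theta)$$
that preserves the top vectors. It is rational in $\theta$.

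A primary field of given weight between two irreducible Verma modules is determined by its top matrix element, as one sees by commuting the Virasoro generators past it. Let $\phi_s(w)$ be the one whose top matrix element is a pure power of $w$. It depends only on the three conformal weights. Its matrix elements are powers of $w$ times rational functions of $\theta$.

Now take a second, antiholomorphic copy of these objects. Define the *screened vertex operator* on $F(\theta)\otimes\bar F(\bar\theta)$ by
$$\mathbf V_s^n(w)=\frac1{\pi^nn!}\int_{\mathbb C^n}V_s(w)\bar V_s(\bar w)\prod_pV_{2c}(z_p)\bar V_{2c}(\bar z_p)\,d^2z .$$
Its matrix elements are regularized integrals. Its target has parameter $\theta_1=\theta+s+2nc$. We assume that the clusters of the $z_p$, with or without $w$, are non-resonant. That is, the numbers
$$(a-1)(1+ac)\quad(2\le a\le n),\qquad a\,(1+s+(a-1)c)\quad(1\le a\le n)\tag{4.1}$$
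are not in $-\mathbb N_0$.

**Lemma 4.1.** *We have $\mathbf V^n_s(w)=Z_n(\theta,s)\;\phi_s(w)\otimes\bar\phi_s(\bar w)$, where $Z_n(\theta,s)$ is the expression (2.2).*

*Proof.* Since $\Delta(2c)=1$, the commutator of a Virasoro generator with $V_{2c}(z)$ is a total derivative. By Stokes' theorem $\mathbf V_s^n$ is primary of weight $\Delta(s)$ for both Virasoro algebras. This holds first for generic $c,s$, and then for all non-resonant $c,s$ by continuity. By uniqueness, $\mathbf V_s^n$ is a multiple of $\phi_s\otimes\bar\phi_s$. The top matrix element at $w=1$ is (2.2). ∎

### 4.2 Factorization

**Lemma 4.2.** *Let $0<|w_1|<\dots<|w_M|$, and let (4.1) be non-resonant for each of $s_1,\dots,s_M$. Then, as a convergent series for each matrix element,*
$$\frac1{\pi^nn!}\int_{\mathbb C^n}\prod_jV_{s_j}(w_j)\bar V_{s_j}(\bar w_j)\prod_pV_{2c}(z_p)\bar V_{2c}(\bar z_p)\,d^2z=\sum_{a_1+\dots+a_M=n}\mathbf V^{a_M}_{s_M}(w_M)\cdots\mathbf V^{a_1}_{s_1}(w_1).$$

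*Proof.* It suffices to treat monomial insertions. First give every linear factor its own generic exponent, and let $U$ and $\Phi$ be as in Theorem 2.3.

Choose disjoint annuli $A_j$ around $0$ with $w_j\in A_j$. For a partition $K=(K_1,\dots,K_M)$ of the variables, let $U_K\subset U$ be the open set where $z_p\in A_j$ for $p\in K_j$. It is a product of $M$ configuration spaces. The inclusion of the $j$-th one into the space $U$ for the single point $w_j$ is a homotopy equivalence.

On $U_K$, expand each factor that joins two different annuli in powers of the inner point divided by the outer point. This writes $\Phi$ as a product of $M$ one-point integrands times a convergent single-valued series.

By Theorem 2.3 and the Künneth formula, the twisted homology $H_n(U_K)$ has dimension $\prod_j|K_j|!$ and a perfect intersection pairing. Cycles in different $U_K$ are disjoint. So the map $\bigoplus_KH_n(U_K)\to H_n(U)$ preserves a perfect pairing and is injective. It is bijective, because
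$$\sum_K\prod_j|K_j|!=M(M+1)\cdots(M+n-1).$$

We may therefore apply Theorem 2.3 with dual bases made of products of compact cycles in the annuli. On these cycles the series converges uniformly. Applying Theorem 2.3 backwards in each factor turns every term into a product of $M$ regularized one-point integrals. For the exponents of the lemma, this expansion is by definition the composition of operators on the right side. There are $n!/\prod_j a_j!$ partitions with $|K_j|=a_j$, which matches the normalizations.

It remains to specialize the exponents. Take a small disc through the given exponents whose other points are generic. The left side and all terms of the series are holomorphic on the disc, by non-resonance. The series converges uniformly on the boundary circle, hence on the whole disc by the maximum principle. ∎

### 4.3 Duality

Fix capacities $d_1,\dots,d_M\in\mathbb N_0$. We consider two situations.

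1. The parameter $c$ is generic, and $s_j=-d_jc$ for all $j$.
2. We have $c=1/\ell$ with $\ell\geq 2$. For each $j$, either $s_j=-d_jc$ with $d_j\le\ell-1$ (type A), or $d_j=\ell-1$ and $s_j$ is generic (type B).

Put $s_j'=-s_j-2d_jc$. In both situations (4.1) is non-resonant for all $s_j$ and $s_j'$. Moreover
$$\Delta(s_j')-\Delta(s_j)=-\frac{(s_j+d_jc)\,(1-(d_j+1)c)}{c}=0 .\tag{4.2}$$
The two factors in the numerator are exactly the conditions A and B. Define

$$W_n(\theta,s)=\frac1{\pi^nn!}\int_{\mathbb C^n}\prod_pz_p^{[\theta+c-1]}\prod_{p,j}|z_p-w_j|^{2s_j}\prod_{p<q}|z_p-z_q|^{4c}\,d^2z .$$

**Theorem 4.3.** *Let $n'=\sum_jd_j-n$ and $\theta_\infty=\theta+\sum_js_j+2nc$. Put $e=n-n'$ in situation (1) and $e=\ell-1$ in situation (2). If $n'<0$, then $W_n=0$. Otherwise*

$$\begin{aligned}W_n(\theta,s)={}&\gamma(c)^{n'-n}\prod_{j\text{ of type B}}\prod_{i=0}^{\ell-2}\gamma(1+s_j+ic)\ \prod_{i=1}^e\frac{\gamma(\theta+ic)}{\gamma(\theta_\infty+1-ic)}\\&\times\prod_jw_j^{[d_j(\theta+s_j+d_jc)]}\prod_{i<j}|w_i-w_j|^{2(d_is_j+d_js_i+2cd_id_j)}\ W_{n'}(-\theta,s').\end{aligned}$$

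*The same holds with polynomial insertions in the total power sums $\sum_p z_p^a+\sum_j(s_j/2c)w_j^a$, and in their antiholomorphic versions. The insertions on the right are obtained by applying $R$.*

*Proof.* By continuity and relabeling we may assume $|w_1|<\dots<|w_M|$. Expand both integrals by Lemmas 4.2 and 4.1.

A term $(a_1,\dots,a_M)$ of $W_n$ vanishes if some $a_j>d_j$. Indeed, $B_{a_j}(s_j)$ then contains the factor $\gamma(1+s_j+d_jc)=\gamma(1)$ in type A, or $\gamma(\ell c)=\gamma(1)$ in type B, and its other factors are finite. This proves the claim for $n'<0$.

Otherwise, match the term $(a_j)$ of $W_n$ with the term $(d_j-a_j)$ of $W_{n'}$. The intermediate Fock modules of the two terms have opposite parameters, because $s_j'+2(d_j-a_j)c=-(s_j+2a_jc)$. By (4.2), the isomorphisms $R$ identify the two products of fields $\phi$. So it remains to compare the scalars, one point at a time.

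Fix one point. Drop its index, write $\theta$ for its incoming parameter, and put $a'=d-a$ and $\theta_1=\theta+s+2ac$. Using $\gamma(x)\gamma(1-x)=\pm1$ twice in each factor of (2.2), we get

$$\frac{Z_a(\theta,s)}{Z_{a'}(-\theta,s')}=\frac{B_a(s)}{B_{a'}(s')}\cdot\frac{\prod_{i=1}^a\gamma(\theta+ic)\ \prod_{i=1}^{a'}\gamma(\theta+1-ic)}{\prod_{i=1}^{a}\gamma(\theta_1+1-ic)\ \prod_{i=1}^{a'}\gamma(\theta_1+ic)} .\tag{4.3}$$

Put $g_a=\prod_{i=1}^a\gamma(ic)$.

*Type A.* Here $s'=s$ and $\theta_1=\theta+(a-a')c$. We have $B_a(s)=\gamma(c)^{-a}g_ag_{a'}/g_d$. So the first quotient in (4.3) is $\gamma(c)^{a'-a}$. The second one cancels to
$$\prod_{i=1}^{a-a'}\varphi\big(\theta+(i-1)c\big),\qquad\text{where}\quad\varphi(\theta)=\frac{\gamma(\theta+c)}{\gamma(\theta+1)} .$$

*Type B.* Here $1-ic=(\ell-i)c$ and $a+a'=\ell-1$. So the second quotient is $\rho(\theta)/\rho(\theta_1)$, where
$$\rho(\theta)=\prod_{i=1}^{\ell-1}\gamma(\theta+ic).$$
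Further $g_a=g_{a'}$, and $\gamma(1+s'+ic)^{-1}=\gamma(1+s+(\ell-2-i)c)$. So the first quotient is $\gamma(c)^{a'-a}\prod_{i=0}^{\ell-2}\gamma(1+s+ic)$.

Now multiply over all points. In situation (1), the products of $\varphi$ join to a single product of length $e$ that starts at $\theta$. In situation (2) we have $\varphi(\theta)=\rho(\theta)/\rho(\theta+c)$, so the product telescopes to $\rho(\theta)/\rho(\theta_\infty)$. In both cases the result is the first line of the assertion. In particular it does not depend on $(a_j)$.

The second line is the ratio of the prefactors produced by the vertex operators at the points $w_j$. For a pair of points the exponent is
$$\frac{s_i's_j'-s_is_j}{2c}=d_is_j+d_js_i+2cd_id_j .$$
For a single point it is
$$\frac{(-\theta+c-1)s_j'-(\theta+c-1)s_j}{2c}=d_j\theta+\frac{1-c}{c}\,(s_j+d_jc),$$
which equals $d_j(\theta+s_j+d_jc)$ by (4.2). We have compared all matrix elements, so the statement on insertions follows as well. ∎

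## 5 Reflections in arbitrary rank

*Proof of Theorem 3.2.* We first deform the parameters within the conditions (3.1). If all $j$ have type A, we make $c$ generic. Otherwise we keep $c=1/\ell$ and make the $s_j$ of type B generic. In both cases we make $m_{ij}$ and $y_j$ generic for $i,j\ne k$.

At such parameters no cluster is resonant, on either side. A cluster that contains two points not of color $k$, counting the point $1$, involves a generic exponent. The other clusters are covered by Section 4.3. By regularity both integrals are holomorphic at the original parameters. So are the matrix entries of $R$, for generic $\xi$. Hence it suffices to treat the deformed parameters.

Let $w$ denote the variables of color different from $k$. Apply Theorem 4.3 to the integral over the variables of color $k$. The external points are the $w$'s and the point $1$, and the parameters are
$$\theta=\xi(\alpha_k),\qquad\theta_\infty=\xi(\alpha_k)+(\mu,\alpha_k).$$
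The first line in Theorem 4.3 is then $C_k\mathbf G_{\alpha_k,e}$. The remaining factors change the exponents exactly as the reflection does:

$$\begin{gathered}(\alpha_j',\alpha_k')=s_j',\qquad\xi(\alpha_k')=-\theta,\\ (\alpha_i',\alpha_j')-(\alpha_i,\alpha_j)=d_is_j+d_js_i+2cd_id_j,\\ \big(\xi(\alpha_j')+c_{\alpha_j'}\big)-\big(\xi(\alpha_j)+c_j\big)=d_j(\theta+s_j+d_jc).\end{gathered}$$

For insertions, write $P$ as a polynomial in the total power sums of color $k$, with coefficients that are insertions in $w$, and apply $R$. This defines $P'$. The insertion $Q'$ is defined in the same way.

We still have to justify integrating over $w$. Push forward both sides, as distributions, along the projection to the compact $w$-space, which is a power of $\mathbb P^1$. Let $T$ be the difference of the two pushforwards. We have shown that $T$ vanishes where the $w$'s are distinct and different from $0,1,\infty$.

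Locally let $f=0$ be the equation of the remaining hyperplanes. Multiplying both integrands by $|f|^{2\tau}$ gives a meromorphic family $T_\tau$ of distributions. It is holomorphic at $\tau=0$, where it equals $T$. It is supported on $f=0$, and it satisfies $T_{\tau+a}=|f|^{2a}T_\tau$ for $a\in\mathbb N$.

For $\tau$ near $0$, the order of $T_\tau$ is locally bounded. Hence $T_{\tau+a}=0$ for large $a$. By analytic continuation $T_\tau=0$ for all $\tau$. So $T=0$, and testing against the constant function proves the theorem. ∎

## 6 Product formulas

**Definition 6.1.** An *admissible path* for $(m,\lambda)$ consists of $l\geq0$ successive reflections and an integer $n\in\mathbb N_0$. Let $\beta_t$ be the basis vector reflected in step $t$, and let $d_t$ be the capacity of the weight in that step. If $n>0$, we also choose a vector $\beta_{l+1}$ of the last basis, with $c_{\beta_{l+1}}\notin\mathbb Z$. We require:

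1. all $l+1$ pairs of a Gram matrix and a weight along the path are regular;
2. each $\beta_t$ is a non-negative combination of the initial basis and of every basis reached before step $t$.

The *degree* of the path is $\nu=\sum_{t=1}^l d_t\beta_t+n\beta_{l+1}$.

For a realization, (2) holds for every reduced word in the Weyl groupoid [HY08]. The weight is then *compatible* with the word if, for each $t\le l$,
$$(d_t+1)\,c_{\beta_t}=1\qquad\text{or}\qquad\Big(\lambda+\sum_{s<t}d_s\beta_s,\ \beta_t\Big)=-d_tc_{\beta_t},$$
subject to the bound in Definition 3.1. So a root of norm $2/\ell$ imposes no linear condition on $\lambda$, and any other root imposes an integrality condition. For $n=0$ the vector $\mu=\lambda+\nu$ is an extremal weight. For $n>0$ it lies on an edge issuing from one.

Let $e_t$ and $C_t$ be the integer and the constant (3.3) of step $t$, computed for this degree. Define
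$$G(\xi)=G_{\beta_{l+1},n}(\xi)\prod_{t=1}^lG_{\beta_t,e_t}(\xi),\qquad C=B_n\big((\mu-n\beta_{l+1},\beta_{l+1})\big)\prod_{t=1}^lC_t .$$
Here $B_n$ is formed with $c=c_{\beta_{l+1}}$. For $n=0$ the first factor of each product is $1$, and $C\ne0$.

**Theorem 6.2** (product formula). *For an admissible path the following hold.*

1. *The complex Selberg integral is $Z(1,1)=C\,G(\xi)\,G(\eta)$.*
2. *The matrix $S$ has rank one if $C\ne0$, and vanishes otherwise.*
3. *For every word $v$ of degree $\nu$,*
$$\sum_uS(u,v)\,\mathrm{Sel}_u(1;\xi)=A_v\,G(\xi),\qquad A_v^2=C\cdot S(v,v),$$
*where $A_v$ does not depend on $\xi$. If $C\neq0$, then $A_v\ne0$ for some $v$.*
4. *With an insertion $P$, the right side of (3) is multiplied by a rational function $r_P(\xi)$. It is obtained by applying the operators $R$ along the path.*

*Proof.* By condition (2) of Definition 6.1, the degree stays non-negative along the path, and it ends at $n\beta_{l+1}$. Apply Theorem 3.2 in each step, and Lemma 4.1 to the last integral if $n>0$. With (3.2) this gives
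$$Z(P,Q)=C\,G(\xi)\,G(\eta)\,r_P(\xi)\,\tilde r_Q(\bar\xi),\tag{6.1}$$
with rational functions $r_P$ and $\tilde r_Q$, where $r_1=\tilde r_1=1$. This proves (1).

By (6.1), the bilinear form $Z(P,Q)$ has rank one if $C\neq0$, and is zero otherwise. By Theorem 2.4 and Lemma 2.2(1), it has the same rank as $S$. This proves (2). It also proves (3) and (4) when $C=0$.

Let $C\ne0$. The matrix $S$ is symmetric of rank one, so $S(u,v)=f(u)f(v)$ for some nonzero vector $f$. Put
$$H(P;\xi)=\sum_uf(u)\,\mathrm{Sel}_u(P;\xi),\qquad E(\xi)=\frac{H(1;\xi)}{G(\xi)} .$$
Theorem 2.4 and (6.1) give
$$E(\xi)\,E(\eta)=C\qquad\text{whenever}\quad\xi+\eta+(\mu,-)\in\operatorname{Hom}(\Lambda,\mathbb Z).$$
Keeping $\eta$ fixed, we see that the meromorphic function $E$ has period $1$ in every $\xi_i$.

All $\beta_t$ lie in $\Lambda^+$. So by Stirling's formula $1/G$ is holomorphic and of polynomial growth in a region $\operatorname{Re}\xi_i\ge R$. By Lemma 2.2(2) the same is true for $E$. By periodicity $E$ is entire. As a function of the variables $e^{2\pi\mathrm i\xi_i}\in\mathbb C^\times$ it has logarithmic growth, so it is a constant $A$.

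Then $A^2=C$, and (3) holds with $A_v=f(v)A$. Finally, (6.1) with $Q=1$ gives $H(P;\xi)=A\,G(\xi)\,r_P(\xi)$, which is (4). ∎

**Remark 6.3.** The realization condition of [FL22] enters the proof through (4.2). It says precisely that a screening current keeps its conformal weight under the reflection. Finiteness of the root system is not used anywhere.

## 7 Examples

We abbreviate $\alpha_{112}=2\alpha_1+\alpha_2$ and $\xi_{112}=\xi(\alpha_{112})$, and similarly for other roots.

### 7.1 Cartan type

Let $\mathfrak g$ be a symmetrizable Kac–Moody algebra with a rational invariant form, and let $\omega$ be a dominant integral weight. For irrational $\tau$ put
$$m_{ij}=\tau\,(\alpha_i,\alpha_j)_{\mathfrak g},\qquad y_i=-\tau\,(\omega,\alpha_i)_{\mathfrak g}.$$
Each number in Definition 2.1 is a positive integer plus a rational multiple of $\tau$, so this pair is regular. All vertices have type A, and reflections do not change $m_{ij}$ or $y_i$. Hence every reduced word is admissible. With $c_t=c_{\beta_t}$ and $e_t=(\mu,\beta_t)/c_t$ we obtain
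$$G=\prod_t\prod_{j=1}^{e_t}\frac{\Gamma(\xi(\beta_t)+jc_t)}{\Gamma(\xi(\beta_t)+1+(j-1)c_t)},\qquad C=\prod_t\gamma(c_t)^{-e_t}.$$

### 7.2 Root vectors in an arbitrary realization

Take a realization that is subpolar in all chambers. By Lemma 3.3 this holds if the lattice is positive definite and all roots have norm less than $2$. For example, it holds for all six sporadic lattices of rank 2 in [FL22].

Fix a color $j$ and put $\lambda=\alpha_j$. Reflections in the colors $k\ne j$ keep the weight equal to the $j$-th basis vector, and
$$h(\delta)+(\lambda,\delta)=h(\delta+\alpha_j)-1>0 .$$
So every reduced word that avoids $j$ is admissible. For $n=0$, the vector $\mu$ is a root in which $\alpha_j$ occurs once.

The integrals in Problem 4.2 of [FL22] have no factors $1-z_p$. Consider such an integral for the word $ju$, and rescale all variables by the largest one. This shows that it equals $\mathrm{Sel}_u(1;\xi)/(\xi(\mu)+c_\mu)$. So Theorem 6.2 evaluates the combination of these integrals with coefficients $S(u,v)$, including symmetric polynomial insertions.

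### 7.3 Super Lie type: $D(2,1;\alpha)$

Let $t_1+t_2+t_3=2$. For $\{i,j,k\}=\{1,2,3\}$ put
$$m_{ii}=1,\qquad m_{ij}=t_k-1,\qquad y_i=t_i-1 .$$
Take the path with roots $\alpha_1,\alpha_{12},\alpha_{13},\alpha_{123},\alpha_3,\alpha_{23},\alpha_2$ and capacities $1,0,0,1,1,0,1$. It has degree $\nu=2\alpha_{123}$.

The diagrams along the path are triangles and chains. At $t_i=\frac23$ Lemma 3.3 applies. At this point $h(\delta)+(\lambda,\delta)$ equals $\frac12(\delta,\delta)+\frac16|\delta|$ for a triangle. For a chain with middle multiplicity $a$ and outer multiplicities $b_1,b_2$ it equals
$$\tfrac23\sum_i\big(b_i-\tfrac a2\big)^2+\tfrac16(a^2-a)+\tfrac13(b_1+b_2).$$
Both expressions are positive for $\delta\ne0$. So the path is admissible for generic $t_i$. The constants (3.3) multiply to $C=1$, and the six-fold integral is given by

$$G=\frac{\Gamma(\xi_{123}+\frac12)}{\Gamma(\xi_{123}+\frac32)}\ \prod_{i}\frac{\Gamma(\xi_i+\frac12)}{\Gamma(\xi_i+\frac32-t_i)}\ \prod_{i<j}\frac{\Gamma(\xi_i+\xi_j+t_k)}{\Gamma(\xi_i+\xi_j+1)} .$$

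### 7.4 Other cases in rank 2

We use the row numbers and the lattices of [FL22, Section 8].

**Heckenberger row 9.** Here $m_{11}=m_{22}=\frac23$ and $m_{12}=-\frac7{12}$. Let $5\le p\le16$ be an integer, and let $y$ be generic subject to $y_1+y_2=-p/12$. The longest word has the following data.

| $\beta_t$ | $\alpha_1$ | $\alpha_{112}$ | $\alpha_{12}$ | $\alpha_{122}$ | $\alpha_2$ |
|---|---|---|---|---|---|
| $c_{\beta_t}$ | $1/3$ | $1/2$ | $1/12$ | $1/2$ | $1/3$ |
| $d_t$ | $2$ | $1$ | $p-5$ | $1$ | $2$ |
| $e_t$ | $2$ | $1$ | $p$ | $1$ | $2$ |

The degree is $\nu=p\,\alpha_{12}$. In the successive bases its coordinates are
$$(p,p),\quad(p+2,p),\quad(p+2,3),\quad(2,3),\quad(2,0),\quad(0,0).$$

The number $h(\delta)+(\lambda,\delta)$ is generic unless $\delta=a\alpha_{12}$. This occurs only in the first three bases, and there the number equals $a(a+16-p)/12>0$. So the path is admissible. The five constants are

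$$\begin{aligned}C_1&=\gamma(\tfrac13)^2\,\gamma(\tfrac5{12})^p\,\gamma(\tfrac34)^p\,\gamma(1+y_1)\,\gamma(\tfrac43+y_1),&C_2&=\gamma(\tfrac14)^{p+2}\,\gamma(\tfrac52+2y_1+y_2),\\C_3&=\gamma(\tfrac1{12})^{-p},&C_4&=\gamma(\tfrac34)^2\,\gamma(-\tfrac32-2y_1-y_2),\\C_5&=\gamma(\tfrac13)^{-2}\,\gamma(-\tfrac13-y_1)\,\gamma(-y_1).\end{aligned}$$

Their product is $C=\big(\gamma(\frac5{12})/\gamma(\frac1{12})\big)^p$. Using $(\mu,\alpha_1)=-y_2$ and $(\mu,\alpha_2)=-y_1$, we obtain for the $2p$-fold integral

$$\begin{aligned}G={}&\prod_{j=1}^2\frac{\Gamma(\xi_1+\frac j3)\,\Gamma(\xi_2+\frac j3)}{\Gamma(\xi_1-y_2+\frac j3)\,\Gamma(\xi_2-y_1+\frac j3)}\ \prod_{j=1}^p\frac{\Gamma(\xi_{12}+\frac j{12})}{\Gamma(\xi_{12}+1+\frac{j-1}{12})}\\&\times\frac{\Gamma(\xi_{112}+\frac12)}{\Gamma(\xi_{112}-y_1-2y_2+\frac12)}\cdot\frac{\Gamma(\xi_{122}+\frac12)}{\Gamma(\xi_{122}-2y_1-y_2+\frac12)} .\end{aligned}$$

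The result is symmetric in the two colors, as it must be, although the path is not.

**Heckenberger row 14.** Here $m_{11}=\frac25$, $m_{12}=-\frac35$ and $m_{22}=1$. Take $y=(0,-\frac25)$. In the chambers of the second kind we have $m_{11}=\frac15$, $m_{12}=-\frac25$, $m_{22}=1$ and $y=(0,-\frac35)$.

For $\delta$ with coordinates $(a,b)$, the number $h(\delta)+(\lambda,\delta)$ in the two kinds of chambers is
$$\tfrac12(\delta,\delta)+\tfrac45a+\tfrac1{10}b\qquad\text{and}\qquad\tfrac1{10}\big((a-2b)^2+b^2-b+9a\big).$$
Both are positive for $\delta\neq0$. So the longest word is admissible. It has degree $\nu=12\alpha_1+8\alpha_2$ and gives a $20$-fold integral with
$$C=\gamma(\tfrac25)^8\,\gamma(\tfrac1{10})^{-8}\,\gamma(\tfrac15)^{-4}.$$
The product $G$ is read off from the following table.

| $\beta_t$ | $(1,0)$ | $(3,1)$ | $(2,1)$ | $(5,3)$ | $(3,2)$ | $(4,3)$ | $(1,1)$ | $(0,1)$ |
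|---|---|---|---|---|---|---|---|---|
| $c_{\beta_t}$ | $1/5$ | $1/2$ | $1/10$ | $1/2$ | $1/5$ | $1/2$ | $1/10$ | $1/2$ |
| $(\mu,\beta_t)$ | $0$ | $2/5$ | $2/5$ | $6/5$ | $4/5$ | $6/5$ | $2/5$ | $2/5$ |
| $e_t$ | $0$ | $1$ | $4$ | $1$ | $4$ | $1$ | $4$ | $1$ |

**Remark 7.1.** There is an independent check on these formulas. For large $\xi$ the variables concentrate at $1$, so the integral should decay with exponent $h(\nu)+(\lambda,\nu)$. The product $G$ decays with exponent
$$\sum_te_t\big((\mu,\beta_t)+1-(e_t+1)c_{\beta_t}\big).$$
In the last three examples the two exponents agree. They are $3$, $4p/3$ and $68/5$.
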